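\documentclass{amsart}
\usepackage{amssymb,amscd}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\w}{\mathbf w}
\newcommand{\du}[1]{\bar A_{#1}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Universal abelian covers: a short proof]
{Universal abelian covers of rational and minimally elliptic
singularities: a short proof}
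\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okuma proved that the universal abelian cover of a rational or
minimally elliptic singularity $X$ with $\Q$-homology sphere link is
an equisingular deformation of a Neumann-Wahl complete intersection
$Y_0$, and that $X$ is an equisingular deformation of the quotient of
$Y_0$ by the covering group. We give a short self-contained proof.

The resolution graph is read as the fan of a toric variety. On each
exceptional divisor of this variety the equations become linear and
lose their higher terms. A connectedness argument then shows that
their zero set is a simultaneous resolution of the whole family.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,o)$ be a normal surface singularity over $\C$ whose link
$\Sigma$ is a $\Q$-homology sphere. The maximal abelian covering of
$X\setminus\{o\}$ is finite, with group $G\cong H_1(\Sigma,\Z)$.
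Adding one point turns it into a normal singularity $(Y,o)$, the
\emph{universal abelian cover} of $(X,o)$. The problem is to find
equations for $Y$ from the resolution graph of $X$.

For quasihomogeneous $X$ this was done by Neumann \cite{N}. Neumann
and Wahl \cite{NW1} introduced splice diagram equations for more
general graphs, and conjectured that they describe $Y$ when $X$ is
rational or minimally elliptic. Okuma \cite{O1} proved this, using a
form of the equations which he named a Neumann-Wahl system
(Definition~\ref{d:NW}). The End Curve Theorem \cite{NW2}, of which
Braun \cite{B} and Okuma \cite{O2} gave further proofs, later
identified the equations of $Y$ in greater generality.

A large part of the work lies in the study of the varieties which such
equations define. In \cite{NW1} and \cite{O1} it is carried out by
induction on the number of nodes, with a weighted blowing up at each
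step, and \cite{NW2} and \cite{B} quote the outcome. For
equisingularity, \cite{O1} also needs the simultaneous resolution
theorems of Brieskorn, Laufer and Ishii, and Neumann's theorem that the
link determines the graph. Cueto, Popescu-Pampu and Stepanov
\cite{CPS} obtained isolatedness in another way, for all splice type
systems, by determining the local tropicalization through successive
subdivisions of a simplex.

In this paper we write down the simultaneous resolution in one step.
This proves the following (see Theorem~\ref{t:V}).

\begin{thm}\label{t:intro1}
Let $\{f\}$ be a Neumann-Wahl system and $\{f^+\}$ any collection of
higher terms. The equations $f+tf^+=0$, $t\in\C$, define an
equisingular family $\{Y_t\}$ of isolated complete intersection
surface singularities.
\end{thm}

We map a toric variety, whose fan is the cone over the resolution
graph, to the ambient space. This map is not proper, so the transform
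of $Y_t$ might miss a part of $Y_t$. But over the origin the
transformed equations are linear and free of $t$, and they cut out a
compact curve transversally. The image of the transform is therefore
open and closed in $Y_t\setminus\{o\}$. The latter is connected,
merely because of the number of equations, so nothing is missed.
The dimension, the isolatedness, the equisingularity and the graph of
$Y_t/G$ all follow at once. There is no induction on the nodes, no
tropicalization to compute, and no appeal to deformation theory.

We then deduce the main theorem of \cite{O1} (see
Theorem~\ref{t:main}).

\begin{thm}[Okuma]\label{t:intro2}
Let $(X,o)$ be rational, or minimally elliptic with $\Q$-homology
sphere link. Then $Y$ is the member $Y_1$ of a family as in
Theorem~\ref{t:intro1}, and the action of $G$ extends to this family.
The quotients $Y_t/G$ form an equisingular family joining $Y_0/G$ to
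$X$, and $Y_t$ is the universal abelian cover of $Y_t/G$ for every
$t\in\C$.
\end{thm}

Several ideas come from earlier work. The construction of monomials
from fundamental cycles, and of equations by successive approximation
along a node, is Okuma's \cite{O1}. Like Braun \cite{B}, we attach the
end curves to the tree and treat monomials as divisors on it. Our fan
is a subdivision of that of \cite{CPS}, and Lemma~\ref{l:linear} is a
form of the Newton non-degeneracy found there. Resolving
non-degenerate equations torically is classical (see \cite{Oka}), and
a similar ambient variety is used for quotient singularities in
\cite{DB}. What we add is the product decomposition of
Lemma~\ref{l:toric} and the use of connectedness to get properness.
No result of these works is assumed.

In Section~\ref{s:pre} we list the classical facts on resolutions
which we use, and construct coordinates on $Y$.
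Section~\ref{s:NWS} describes Neumann-Wahl systems by divisors.
Theorem~\ref{t:intro1} is proved in Section~\ref{s:V}, and
Theorem~\ref{t:intro2} in Section~\ref{s:main}.

\section{Preliminaries}\label{s:pre}

We take $X$ contractible and Stein, and shrink it when necessary. Let
$M\to X$ be a good resolution with canonical divisor $K$. The
exceptional set $A=\sum A_v$ is a tree of smooth rational curves and a
deformation retract of $M$, so $M$ is simply connected. If $A$ is a
chain, then $X$ is a cyclic quotient of $Y=\C^2$, and
Theorem~\ref{t:intro2} holds with the empty system of equations.
\emph{We assume from now on that $A$ is not a chain.} Its
\emph{ends}, the components which meet only one other, are
$A_1,\dots,A_m$, with $m\ge3$.

A \emph{cycle} is a divisor supported on $A$. We write $c_v(F)$ for
the coefficient of $A_v$ in a $\Q$-divisor $F$, and call $F$
\emph{numerically trivial} if $F\cdot A_v=0$ for all $v$. Define
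$\Q$-cycles $\du v$ by $\du v\cdot A_k=-\delta_{vk}$. They generate a
lattice $\du\Z$ containing the lattice $A_\Z$ of cycles, with index
$r=|\det(A_v\cdot A_k)|=|H_1(\Sigma,\Z)|$. For a cycle $F$ put
$\chi(F)=-F\cdot(F+K)/2$, so that
\begin{equation}\label{e:chi}
\chi(F+A_v)=\chi(F)+1-F\cdot A_v.
\end{equation}
The following facts are classical; $C$ denotes a connected curve in
$A$.
\begin{enumerate}
\item[(F1)] If $F\ne0$ is a $\Q$-cycle supported on $C$ and
$F\cdot A_v\le0$ for all $A_v\le C$, then $c_v(F)>0$ for all
$A_v\le C$. There is a least integral such $F$, the fundamental cycle
$Z_C$ \cite{A}. In particular all coefficients of $\du v$ are
positive.
\item[(F2)] If $L$ is a line bundle with $L\cdot A_v\ge K\cdot A_v$
for all $v$, then $H^1(M,L)=0$ \cite[Theorem 3.2]{L1}.
\item[(F3)] Call $C$ \emph{rational} if it contracts to a rational
singularity or a smooth point. Then $\chi(Z_C)=1$, and $\chi(F)\ge1$
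for all cycles $F>0$ supported on $C$ \cite{A}. Chains are rational,
and so is every $C$ if $X$ is rational.
\item[(F4)] Let $X$ be minimally elliptic and $M$ the minimal good
resolution. Then every $C\ne A$ is rational, and there is a cycle
$E\ge A$ such that $K+E$ is numerically trivial and $\chi(F)\ge1$ for
$0<F<E$.
\end{enumerate}
If $M$ is the minimal resolution, (F4) is \cite[Theorem 3.4]{L2}.
Otherwise, by \cite[Proposition 3.5]{L2}, $A$ consists of a
$(-1)$-curve $A_0$ and three disjoint curves meeting it. Then every
$C\ne A$ is a chain and $\chi(A)=1$, so (F4) holds with $E=A+A_0$.

An \emph{eigenfunction} is a meromorphic function $h\ne0$ on $(Y,o)$
on which the covering group acts by a character. Then $h^r$ is a
meromorphic function on $M$, and we put
\[
\di h=\tfrac1r\di(h^r),\qquad \ord_vh=c_v(\di h),\qquad \ord_v0=\infty.
\]
The $\Q$-divisor $\di h$ is numerically trivial. Its non-exceptional
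part is integral, because $Y\to X$ is unramified outside $o$. By
normality, this part is effective exactly when $h\in\cO_{Y,o}$. As $M$
is simply connected, $\di h$ is integral exactly when $h$ is
invariant, that is, a meromorphic function on $M$.

\begin{lem}\label{l:end}
Let $X$ be rational or minimally elliptic and $M$ the minimal good
resolution. For each end $A_i$ there is an eigenfunction
$y_i\in\cO_{Y,o}$ with $\di y_i=\du i+H_i$, where $H_i$ is a disc
meeting $A$ transversally at one point, which lies only on $A_i$.
\end{lem}

\begin{proof}
The group $\Pic M$ is an extension of $H^2(M,\Z)$ by the vector space
$H^1(\cO_M)$. Hence there is a line bundle $L$ with
$L^r\cong\cO_M(-r\du i)$. It has degree $1$ on $A_i$ and degree $0$ on
the other components. It suffices to find a section of $L$ whose
divisor is a disc $H_i$ as stated. Indeed, its $r$-th power is a
function with divisor $r(\du i+H_i)$. An $r$-th root of this function
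is unramified on $M\setminus A$ with abelian monodromy, so it is an
eigenfunction on $Y$.

If $X$ is rational, then $H^1(\cO_M)=0$ and any disc will do. Let $X$
be minimally elliptic, and fix $A_u\ne A_i$. For $0<F\le E-A_u$,
\eqref{e:chi} gives
\[
(L-A_u-F-K)\cdot F=c_i(F)+\chi(F)+\chi(F+A_u)-1 .
\]
This is positive: we have $\chi(F)\ge1$, and either
$\chi(F+A_u)\ge1$, or $F+A_u=E$, in which case $\chi(E)=0$ and
$c_i(F)\ge1$. So $(L-A_u-F-K)\cdot A_k>0$ for some $A_k\le F$. By
adjunction $L-A_u-F+A_k$ has degree at least $-1$ on $A_k$, and
therefore $H^1(L-A_u-F)$ maps onto $H^1(L-A_u-(F-A_k))$. Since
$H^1(L-E)=0$ by (F2), we can descend from $F=E-A_u$ to $F=0$ and
obtain $H^1(L-A_u)=0$.

Thus $L$ has a section without zeros on $A_u$. It has no zeros on the
connected curve $A-A_i$, where all degrees are $0$. Hence it has one
simple zero on $A_i$, and its divisor is the required disc.
\end{proof}

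\section{Branch divisors and Neumann-Wahl systems}\label{s:NWS}

Attach a transversal disc $H_i$ to each end $A_i$. In this section and
the next, $X$, $M$ and the discs are arbitrary. Let $D=A+\sum H_i$.
We denote its components by $D_u$ and their coefficients by $c_u$.

The \emph{branches} of $A_v$ are the connected components of $D-A_v$.
Their number $d_v$ is at least $2$, and $A_v$ is a \emph{node} if
$d_v\ge3$. Since $D$ is a tree with $m$ leaves,
\begin{equation}\label{e:count}
\textstyle\sum_v(d_v-2)=m-2.
\end{equation}
A branch of $A_k$ is called \emph{$v$-outer} if it does not contain
$A_v$. All branches of $A_v$ are $v$-outer. For $k\ne v$, all branches
of $A_k$ but one are $v$-outer, and these are disjoint from $A_v$.

Let $S=\C\{x_1,\dots,x_m\}$. For $\alpha\in\Z^m$ put
\[
\di x^\alpha=\textstyle\sum_i\alpha_i(\du i+H_i),\qquad
\w_u(x^\alpha)=c_u(\di x^\alpha).
\]
In this way Laurent monomials correspond bijectively to the
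numerically trivial $\Q$-divisors supported on $D$ which have integral
coefficients along the discs. For $f\in S$, the \emph{weight}
$\w_v(f)$ at $A_v$ is the least weight of a monomial of $f$, and
$\w_v(0)=\infty$.

\begin{defn}
Let $B$ be a branch of $A_v$. A \emph{branch divisor} for $B$ is an
integral divisor $F_B$ supported on $B$ such that
$F_B\cdot A_k=\delta_{vk}$ for all $k$. It determines a Laurent
monomial $\mu_B$ by
\[
\di\mu_B=\du v+F_B .
\]
If $F_B$ is effective, then $\mu_B$ lies in $S$ and is called an
\emph{admissible monomial}.
\end{defn}

\begin{lem}\label{l:branch}
Every branch $B$ has a branch divisor. If $X$ and $M$ are as in
Lemma~\ref{l:end} and $B$ omits some node, then $B$ has an effective
one.
\end{lem}

\begin{proof}
Let $B$ be a branch of $A_v$; we use induction on its size. If
$B=H_i$, take $F_B=H_i$. Otherwise let $C$ be the exceptional part of
$B$. For each $A_k\le C$ choose a $v$-outer branch $B_k$ of $A_k$; it
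is a proper part of $B$. If $F$ is any cycle on $C$ with
$F\cdot A_v=1$, for example $F=C$, then
\[
F_B=F-\textstyle\sum_{A_k\le C}(F\cdot A_k)F_{B_k}
\]
is a branch divisor.

If $B$ omits a node, so does each $B_k$. For the second assertion it
is thus enough to show that $F=Z_C$ is allowed. Now $A_v$ is not an
end, since otherwise $B$ would contain all nodes. So $C+A_v\ne A$, and
both $C$ and $C+A_v$ are rational. Hence
$1\le\chi(Z_C+A_v)=2-Z_C\cdot A_v$, which gives $Z_C\cdot A_v=1$.
\end{proof}

\begin{defn}[{\cite[Definition 3.6]{O1}}]\label{d:NW}
Suppose that an admissible monomial $\mu_B$ is given for every branch
of every node. A \emph{Neumann-Wahl system} consists of polynomials
\[
f_{vj}=\textstyle\sum_Ba_{jB}\,\mu_B\qquad(1\le j\le d_v-2)
\]
for each node $A_v$, where $B$ runs through the branches of $A_v$ and
all maximal minors of the complex matrix $(a_{jB})$ are nonzero. A
\emph{higher term} for $f_{vj}$ is a series $f_{vj}^+\in S$ with
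$\w_v(f_{vj}^+)>\w_v(f_{vj})=c_v(\du v)$.
\end{defn}

The condition on the minors means that the equations
$\sum_Ba_{jB}z_B=0$ define a line $\ell_v\subset\PP^{d_v-1}$ on which
no two coordinates vanish together. Such a line meets each coordinate
hyperplane transversally, in one point. If $d_v=2$ we put
$\ell_v=\PP^1$.

\begin{lem}\label{l:pos}
\textup{(1)} If $F$ is an effective branch divisor for a branch $B$ of
$A_v$, then $c_k(F)>0$ for all $A_k\le B$.

\textup{(2)} If $x^\alpha\in S$ and $F=\di x^\alpha-\du v$ has
$c_v(F)>0$, then $c_k(F)>0$ for all $A_k\le A$.
\end{lem}

\begin{proof}
Let $C$ be a connected component of $A-A_v$, contained in $B$ in case
(1), and let $F'$ be the part of $F$ supported on $C$. For $A_k\le C$
we have $F\cdot A_k=0$. The coefficients of $F$ along $A_v$ and the
discs are nonnegative, so $F'\cdot A_k\le0$. Moreover $F'\ne0$: in (1)
because $F'\cdot A_v=1$, and in (2) because the inequality is strict
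when $A_k$ meets $A_v$. Now apply (F1).
\end{proof}

Let $\Lambda\subset\Z^m$ be the lattice of Laurent monomials with
integral divisor. We identify it with the group of numerically trivial
integral divisors supported on $D$. The map
$\alpha\mapsto\sum\alpha_i\du i$ embeds $\Z^m/\Lambda$ in
$\du\Z/A_\Z$. It is onto, because $\mu_B$ goes to the class of $\du v$
when $B$ is a branch of $A_v$. Therefore $\Lambda$ is the lattice of
invariant monomials of a diagonal group $G\subset(\C^*)^m$ of order
$r$. The $\mu_B$ at a node $A_v$, and hence the $f_{vj}$, transform by
one character of $G$.

\section{Resolving the varieties defined by Neumann-Wahl systems}
\label{s:V}

\begin{defn}[{\cite[Definition 4.2]{O1}}]
A flat family of normal surface singularities is \emph{equisingular}
if it has a simultaneous resolution whose reduced exceptional set is
locally trivial over the base.
\end{defn}

Fix a Neumann-Wahl system $\{f_{vj}\}$ and higher terms $f_{vj}^+$. By
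\eqref{e:count} there are $m-2$ functions $f_{vj}+tf_{vj}^+$. Let
$\cY\subset\C^m\times\C$ be the complex space which they define near
$\{o\}\times\C$, and $Y_t$ its fiber over $t$.

\begin{thm}\label{t:V}
\textup{(1)} Each $(Y_t,o)$ is an isolated complete intersection
surface singularity, and the family $\cY\to\C$ is equisingular.

\textup{(2)} Suppose that each $f_{vj}^+$ transforms under $G$ by the
character of $f_{vj}$. Then $G$ acts freely on $Y_t\setminus\{o\}$ and
the family $\cY/G\to\C$ is equisingular. Each $Y_t/G$ has a resolution
with the weighted graph of $A$, and its universal abelian cover is
$Y_t$.
\end{thm}

We first construct the ambient variety. Fix a branch divisor for every
branch, using at the nodes those of the given system. Regard $\w_u$ as
a vector in $\Q^m$. It is the $i$-th unit vector if $D_u=H_i$, and all
its entries are positive if $D_u\le A$. For a double point
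$p=D_u\cap D_{u'}$ of $D$, let $\sigma_p$ be the cone spanned by
$\w_u$ and $\w_{u'}$. We refer to \cite{F} for toric varieties.

\begin{lem}\label{l:toric}
The cones $\sigma_p$ and their faces form a fan $\Delta$, and the
toric variety $W$ with fan $\Delta$ and character lattice $\Lambda$ is
smooth. Each $\w_u$ maps $\Lambda$ onto $\Z$; let $W_u\subset W$ be the
divisor of its ray. For every $A_v$,
\[
W_v\cong P_v\times\textstyle\prod_{k\ne v}T_k .
\]
Here $P_v\subset\PP^{d_v-1}$ is the set where at most one coordinate
vanishes, and $T_k\subset\PP^{d_k-2}$ is the set where none does. The
homogeneous coordinates of each factor are the $\mu_B$ for the
$v$-outer branches $B$ of the corresponding component of $A$.
\end{lem}

\begin{proof}
Each $D_u\ne A_v$ is the component nearest to $A_v$ of exactly one
$v$-outer branch $B$, and $c_u(F_B)=1$. By triangularity, the $F_B$
with $B$ $v$-outer form a basis of the integral divisors supported on
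$D-A_v$. A combination $\sum n_BF_B$ is numerically trivial if and
only if, for every $k$, the $n_B$ belonging to branches of $A_k$ have
sum zero. Thus $\Lambda\cap\w_v^\perp$ is the character lattice of
$P_v\times\prod T_k$.

If $D_u$ meets $A_v$, it lies in only one $v$-outer branch $B$, which
is a branch of $A_v$. So $\w_u=n_B$ on $\Lambda\cap\w_v^\perp$, and
these linear forms are the rays of the fan of $P_v\times\prod T_k$.
Also $\w_v$ takes the value $1$ on
$A_v-\sum_k(A_v\cdot A_k)F_{B_k}\in\Lambda$, where $B_k$ is any
$v$-outer branch of $A_k$. Hence $(\w_v,\w_u)$ maps $\Lambda$ onto
$\Z^2$. All assertions follow once we know that $\Delta$ is a fan.

Two double points $p\ne p'$ lie in different branches $B,B'$ of some
$A_v$. To the sum of the discs in $B$, add the $\Q$-cycle on $B$ which
makes it orthogonal to all $A_k\le B$. By (F1) the result has positive
coefficients along all of $B$, and a positive multiple $Q$ of it
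satisfies $Q\cdot A_k=\delta_{vk}$ for all $k$. Define $Q'$ in the
same way for $B'$. The linear form $Q-Q'\in\Lambda\otimes\Q$ vanishes
on $\w_v$. On the generators other than $\w_v$, it is positive for
$\sigma_p$ and negative for $\sigma_{p'}$. So the two cones meet in
the ray of $\w_v$ if $p,p'\in A_v$, and only in $0$ otherwise.
\end{proof}

Subdivide the cones of $\Delta$ so that they become nonsingular for
the lattice $\Z^m$, and let $\wt W$ be the resulting smooth toric
variety. We have toric morphisms
\[
\begin{CD}
\wt W @>{\tilde\rho}>> \C^m\\
@V{\tau}VV @VVV\\
W @>{\rho}>> \C^m/G .
\end{CD}
\]
The map $\tau$ is proper and surjective, and sends each orbit
submersively onto an orbit. Let $U\subset\C^m$ be the set where at
most one coordinate vanishes. In both fans, every nonzero cone other
than a coordinate ray meets the interior of the positive orthant.
Therefore
\[
\wt W\setminus\tilde\rho^{-1}(o)=U,\qquad
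W\setminus\rho^{-1}(o)=U/G,\qquad
\rho^{-1}(o)=\textstyle\bigcup_{A_v\le A}W_v .
\]
The group $G$ acts freely on $U$. Indeed, by Lemma~\ref{l:toric} some
invariant Laurent monomial has exponent $1$ in $x_i$, so an element
fixing all the other variables also fixes $x_i$.

Next we transform the equations. Let $V_p\subset W$ be the affine
chart of $\sigma_p$. For each node $A_k$ choose a branch not
containing $p$, let $\mu_{k,p}$ be its admissible monomial, and put
\[
g_{kj}=(f_{kj}+tf_{kj}^+)/\mu_{k,p}.
\]
For the two components $D_u$ through $p$ we have
$\w_u(x^\alpha/\mu_{k,p})=c_u(\di x^\alpha-\du k)$. Hence
Lemma~\ref{l:pos} gives the following.
\begin{enumerate}
\item[(a)] For each branch $B$ of $A_k$, the function
$\mu_B/\mu_{k,p}$ is regular on $V_p$. It vanishes on $W_v\cap V_p$ if
$p\in A_v\le B$.
\item[(b)] For each monomial $x^\alpha$ of $f_{kj}^+$, the function
$x^\alpha/\mu_{k,p}$ is regular on $\tau^{-1}(V_p)$ and vanishes over
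$o$.
\end{enumerate}
Now $f_{kj}^+$ is an $S$-linear combination of finitely many of its
monomials. So the $g_{kj}$ are holomorphic on the part of
$\tau^{-1}(V_p)\times\C$ over a neighborhood of $o$. By (a) they
change by units from one chart to another, and thus define a subspace
$\wt\cM$ of $\wt W\times\C$ over that neighborhood. The denominators
have no zeros on $\tau^{-1}(V_p)\cap U$, so $\wt\cM$ coincides with
$\cY$ over $U$. In case (2) the coefficients in $S$ may be taken
invariant. The $g_{kj}$ then define a subspace $\cM$ of $W\times\C$,
whose inverse image is $\wt\cM$.

\begin{lem}\label{l:linear}
The part of $\wt\cM$ over $o$ is $\wt A\times\C$ for a nonempty
compact curve $\wt A$. Near it, $\wt\cM$ is smooth over $\C$, and the
fibers are surfaces transversal to all orbits of $\wt W$. In case
\textup{(2)} the same holds for $\cM\subset W\times\C$, with a curve
$A'$ such that $A'\cap W_v\cong\ell_v$.
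\end{lem}

\begin{proof}
By (b), over $o$ the $g_{kj}$ reduce to the functions
$f_{kj}/\mu_{k,p}$, which are defined on $V_p$ and do not involve $t$.
We restrict these to $W_v=P_v\times\prod T_k$. The equations at $A_v$
are the linear equations of $\ell_v\subset P_v$. At a node
$A_k\ne A_v$, the term of the branch $B$ containing $A_v$ vanishes by
(a). What remains are the linear equations of the reduced point
$\ell_k\cap\{z_B=0\}$ of $T_k$. So the zero scheme in $W_v$ is
\[
\ell_v\times\{\text{a point}\}.
\]
This curve is compact and transversal to the coordinate hyperplanes of
$P_v$.

Let $A'$ be the union of these curves. We have shown that on each
orbit in $\rho^{-1}(o)$ the $m-2$ equations have independent
differentials at the points of $A'$. By the properties of $\tau$, the
set $\wt A=\tau^{-1}(A')$ is compact, and the same independence holds
on each orbit in $\tilde\rho^{-1}(o)$. The implicit function theorem
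gives the rest.
\end{proof}

The next lemma is a well-known case of the connectedness theorems of
Grothendieck and Hamm (cf.\ \cite{H}). It makes no assumption on the
dimension or the singularities of the zero set.

\begin{lem}\label{l:conn}
Let $(V,o)\subset(\C^m,o)$ be the zero set of $m-2$ holomorphic
functions. Then $(V\cap\BB)\setminus\{o\}$ is connected for every
small open ball $\BB$ centered at $o$.
\end{lem}

\begin{proof}
The pair $(\BB,V\cap\BB)$ is homeomorphic to the open cone over the
triangulable pair $(\partial\BB,V\cap\partial\BB)$ \cite{BV}. The set
$\BB\setminus V$ is a union of $m-2$ Stein open sets. Their
intersections are Stein, so they have no complex cohomology in degrees
above $m$. By the Mayer-Vietoris sequence, $\BB\setminus V$ has none
in degrees above $2m-3$. Alexander duality now gives
$\wt H_0(V\cap\partial\BB,\C)\cong
H^{2m-2}(\partial\BB\setminus V,\C)=0$.
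\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:V}]
(1) The map $\beta\colon\wt\cM\to\cY$ is an open embedding outside
$\wt A\times\C$. We claim that it is proper and surjective over a
neighborhood of each point $(o,t)$.

Choose a relatively compact open neighborhood $\Omega$ of
$\wt A\times\{t\}$ in $\wt\cM$ which is smooth over $\C$. The compact
set $\beta(\partial\Omega)$ misses $(o,t)$. Hence it misses
$\cN=\cY\cap(\BB\times\mathbb D)$, for a small ball $\BB$ around $o$
and a small disc $\mathbb D$ around $t$ with
$\wt A\times\mathbb D\subset\Omega$. It follows that
$\Omega\cap\beta^{-1}(\cN)\to\cN$ is proper. Its image $\mathcal I$ is
a closed analytic subset of $\cN$ by Remmert's theorem, and is open in
$\cN$ away from $\{o\}\times\mathbb D$. The fiber of $\Omega$ over $t$
is a surface, so $\mathcal I$ meets $Y_t\setminus\{o\}$. By
Lemma~\ref{l:conn}, $\mathcal I$ contains $Y_t\cap\BB$.

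An irreducible component of $\cN$ through $(o,t)$ has dimension at
least $3$, so it meets $Y_t\setminus\{o\}$. It therefore has a
nonempty open subset in $\mathcal I$, and so lies in $\mathcal I$.
After shrinking $\cN$ we get $\mathcal I=\cN$. Since $\beta$ is
injective outside $\wt A\times\C$, this forces
$\beta^{-1}(\cN)\subset\Omega$, and the claim follows.

Consequently $Y_t\setminus\{o\}$ is a smooth surface near $o$. So
$Y_t$ is an isolated complete intersection, hence normal, and
$\cY\to\C$ is flat. The map $\beta$ is a simultaneous resolution with
exceptional set $\wt A\times\C$.

(2) By (1), $Y_t\setminus\{o\}$ lies in $U$, where $G$ acts freely.
Taking invariants is exact, so $\cY/G\to\C$ is flat with normal fibers
$Y_t/G$. Since $\wt\cM\to\cM$ is onto, the map $\cM\to\cY/G$ is also
proper and surjective near $\{o\}\times\C$. It is thus a simultaneous
resolution with exceptional set $A'\times\C$.

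By Lemma~\ref{l:linear}, the divisors $W_u$ cut out on a fiber of
$\cM$ smooth curves $D'_u$, which cross in the same pattern as the
$D_u$. The compact ones $A'_v\cong\ell_v$ are rational. Take
$F\in\Lambda$ with $c_v(F)=1$. The corresponding monomial has divisor
$\sum c_u(F)D'_u$ on the fiber, so
$\sum c_u(F)D'_u\cdot A'_v=0=F\cdot A_v$. This gives
$A'_v\cdot A'_v=A_v\cdot A_v$. Hence $A'$ has the weighted graph of
$A$, and the first homology group of the link of $Y_t/G$ has order
$r$. The covering by $Y_t\setminus\{o\}$ is connected, unramified and
abelian of degree $r$, so it is the universal abelian covering.
\end{proof}

\section{The main result}\label{s:main}

Let $X$ and $M$ be as in Lemma~\ref{l:end}, and use the discs $H_i$
found there. Define $\psi\colon S\to\cO_{Y,o}$ by $\psi(x_i)=y_i$, so
that $\di\psi(x^\alpha)=\di x^\alpha$. Let the covering group act on
$x_i$ by the character of $y_i$. A Laurent monomial is then invariant
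exactly when its divisor is integral. So the covering group maps onto
$G$, and as both have order $r$ we may identify them.

\begin{thm}\label{t:main}
There are a Neumann-Wahl system $\{f_{vj}\}$ and higher terms
$f_{vj}^+$, with the same characters as the $f_{vj}$, such that $\psi$
induces a $G$-equivariant isomorphism
\[
S/(f_{vj}+f_{vj}^+)_{v,j}\cong\cO_{Y,o}.
\]
\end{thm}

This says that $Y=Y_1$ and $X=Y_1/G$, so Theorem~\ref{t:intro2}
follows from it and Theorem~\ref{t:V}. In the next three statements,
$A_v$ is a node and $h\in\cO_{Y,o}$ is an eigenfunction. If $R\ge0$
is the non-exceptional part of $\di h$, then
\begin{equation}\label{e:div}
\di h=R+\textstyle\sum_kn_k\du k,\qquad n_k=R\cdot A_k\in\Z_{\ge0}.
\end{equation}

\begin{lem}\label{l:approx}
There is a polynomial $P$, whose monomials have the character of $h$
and weight $\ord_vh$ at $A_v$, such that
$\ord_v(h-\psi(P))>\ord_vh$.
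\end{lem}

\begin{proof}
For each $k$ choose a $v$-outer branch $B_k$ of $A_k$, and let
$B'\ne B_v$ be a second branch of $A_v$. These branches have
admissible monomials by Lemma~\ref{l:branch}. Put
$\mu=\prod_k\mu_{B_k}^{n_k}$. The divisor of $h/\psi(\mu)$ is
$R-\sum n_kF_{B_k}$, which is integral and does not contain $A_v$. So
$h/\psi(\mu)$ is a meromorphic function on $M$. On $A_v\cong\PP^1$ its
only possible pole is $A_v\cap B_v$, with order at most $n_v$.

The function $\xi=\psi(\mu_{B'})/\psi(\mu_{B_v})$ has divisor
$F_{B'}-F_{B_v}$, so it restricts to a coordinate on $A_v$ with a pole
at the same point. Hence $h/\psi(\mu)=q(\xi)$ on $A_v$, for a
polynomial $q$ of degree at most $n_v$. Take
$P=\mu\cdot q(\mu_{B'}/\mu_{B_v})$.
\end{proof}

\begin{lem}\label{l:deep}
Given $N\ge1$, every $h$ with sufficiently large $\ord_vh$ lies in the
ideal $(y_1^N,y_2^N)$.
\end{lem}

\begin{proof}
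There are finitely many characters, so we may assume that $h$ has the
character of a fixed eigenfunction $h_0$. Let $R_0$ be the
non-exceptional part of $\di h_0$, and put $L=R_0-ar\sum_k\du k$. By
(F2) we can fix the integer $a$ so large that $H^1(L-NH_1-NH_2)=0$.
Since $H_1$ and $H_2$ are disjoint, this gives
\[
H^0(L)=H^0(L-NH_1)+H^0(L-NH_2).
\]
If $\ord_vh$ is large, so is some $n_k$ in \eqref{e:div}, and hence so
are all exceptional coefficients of $\di h$. Then $h/h_0\in H^0(L)$,
and we can write $h/h_0=s_1+s_2$ with $s_i\in H^0(L-NH_i)$. The
function $s_ih_0/y_i^N$ has no non-exceptional poles, so it belongs to
$\cO_{Y,o}$.
\end{proof}

\begin{prop}\label{p:surj}
The map $\psi$ is surjective. Moreover $h=\psi(g)$ for a series $g$
with the character of $h$ and with $\w_v(g)\ge\ord_vh$.
\end{prop}

\begin{proof}
Orders lie in $\frac1r\Z$. So for any $N$, by Lemma~\ref{l:deep},
finitely many applications of Lemma~\ref{l:approx} yield a polynomial
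$P$ such that
\[
\w_v(P)\ge\ord_vh,\qquad h-\psi(P)\in(y_1^N,y_2^N).
\]
Eigenfunctions span $\cO_{Y,o}$. Taking $N=2$, we see that the
homomorphism $\psi$ of analytic local algebras is onto modulo the
square of the maximal ideal. Hence it is onto. We can now write
$h=\psi(P+x_1^Ng_1+x_2^Ng_2)$ with $g_i\in S$. For large $N$ this
series has weight at least $\ord_vh$, and we let $g$ be its component
with the character of $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $A_v$ be a node. By Lemma~\ref{l:branch} each of its branches $B$
has an admissible monomial $\mu_B$. Fix one branch $B_0$. The
functions $\psi(\mu_B)/\psi(\mu_{B_0})$ restrict to sections of the
degree one bundle $\cO_{A_v}(F_{B_0})$, with the distinct zeros
$A_v\cap B$. They therefore embed $A_v$ in $\PP^{d_v-1}$ as a line
$\ell_v$ on which no two coordinates vanish together. The equations of
these lines give a Neumann-Wahl system $\{f_{vj}\}$ with
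\[
\ord_v\psi(f_{vj})>\ord_v\psi(\mu_{B_0})=c_v(\du v).
\]
By Proposition~\ref{p:surj} there are higher terms $f_{vj}^+$, with
the required characters, such that $\psi(f_{vj}^+)=-\psi(f_{vj})$; we
take $f_{vj}^+=0$ if $\psi(f_{vj})=0$. Thus $\psi$ induces an
equivariant surjection $\cO_{Y_1,o}\to\cO_{Y,o}$. By
Theorem~\ref{t:V}, the first ring is a normal domain of dimension two.
The second also has dimension two, so the kernel is zero.
\end{proof}

\begin{rem}
The hypothesis on $X$ was used only to obtain the functions $y_i$ and
the equality $Z_C\cdot A_v=1$ in Lemma~\ref{l:branch}. When $A$ is
star-shaped that equality always holds, because $C+A_v$ is then a
chain. So the same proof gives \cite[Theorem 5.10]{O1}, where these
properties are taken as hypotheses.
\end{rem}

\end{document}
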